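\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oo}{^{\mathrm{o}}}
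\newcommand{\wt}{\widetilde}

\begin{document}

\title{Products of commutators in semisimple Lie and o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a product of prescribed conjugacy classes of a connected semisimple Lie group contains a product of $n\geq 1$ commutators, that is, which classes are the boundary holonomies of a flat bundle over a surface of positive genus. This extends to all semisimple groups the results of Wood and of Eisenbud, Hirsch and Neumann on $\PSL(2,\R)$. We deduce an exact formula for the commutator width of semisimple Lie groups and of o-minimal central extensions of semisimple groups. We also answer a question of Baro on the derived subgroup of o-minimal universal covers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $[G,G]_n$ be the set of products of $n$ commutators, so that $G'=\bigcup_n[G,G]_n$. The \emph{commutator width} of $G$ is the least $n$, possibly infinite, with $G'=[G,G]_n$. If $G$ is definable in an o-minimal expansion of a real closed field then each $[G,G]_n$ is definable, but their union need not be: A. Conversano found a counterexample which is a central extension of $\PSL(2,\R)$. By \cite{BJO}, central extensions of simple groups are the only source of this phenomenon, and E. Baro \cite{B} ruled it out for linear and for simply-connected groups. In a connected central extension of a semisimple group, $[G,G]_n$ has finitely many central elements \cite[Cor.\,5.3]{HPP}. These results do not say what the sets $[G,G]_n$ are.

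That is a question about Lie groups, and it is a case of a classical one. Conjugacy classes $C_1,\ldots,C_k$ of $G$ are the boundary holonomies of a flat $G$-bundle over an oriented surface of genus $n$ exactly when
\begin{equation}\label{e:problem}
C_1\cdots C_k\cap [G,G]_n\neq\emptyset .
\end{equation}
For the covers of $\PSL(2,\R)$ and $n\geq1$, the classes satisfying (\ref{e:problem}) were found by J. Milnor \cite{Mi}, J. Wood \cite{Wo} and D. Eisenbud, U. Hirsch and W. Neumann \cite{EHN}. For groups of Hermitian type a necessary condition is known, the Milnor--Wood inequality for the Toledo invariant \cite{DT,CO,BIW}. Sufficient conditions have been obtained with Higgs bundles, for instance for closed surfaces and $\mathrm{PU}(p,q)$ in \cite{BGG}, and for generic elliptic classes of $\mathrm{U}(p,q)$ in \cite{GLM}. Single commutators have been studied in compact groups \cite{Go}, complex groups \cite{Re}, quasi-split linear groups \cite{EG}, several other real forms \cite{Dj}, and $\mathrm{PU}(m,1)$ \cite{PW,WY}.

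The problem reduces at once to a simply-connected simple Lie group $G$. Suppose that $G$ is Hermitian of real rank $r$. Let $LU$ and $LU^-$ be the stabilizers of two opposite points of the Shilov boundary. There is a natural homomorphism $\psi:L\rightarrow\R$, and we attach to each $g\in G$ the set
$$I(g):=\{\psi(l): l\in L \text{ and } g \text{ is conjugate to an element of } U^-lU\}.$$
It turns out to be an interval of length at most $2r$, of integers if $G$ is of tube type and of real numbers otherwise.

\medskip
\emph{Our main result is that, for $n\geq 1$, the classes of $c_1,\ldots,c_k$ satisfy \emph{(\ref{e:problem})} if and only if
$$\big(I(c_1)+\cdots+I(c_k)\big)\cap[-2r(n-1),\,2r(n-1)]\neq\emptyset$$
when $G$ is Hermitian (Theorem \ref{main}), and that there is no condition at all when it is not (Theorem \ref{nonherm}).}

\medskip
The classes are arbitrary: they need not be semisimple, generic or closed. The hypothesis $n\geq1$ is essential, since in genus zero the answer has a different nature already for $\SU(m)$, see \cite{AW}.

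In Section \ref{s:prelim} we reduce the construction of commutators to a Levi subgroup, and in Section \ref{s:nonherm} we treat non-Hermitian groups by induction on the rank. The use of Gauss decompositions to write an element as a product of two regular ones is due to A. Sourour \cite{So} and to E. Ellers and N. Gordeev \cite{EG}.

Section \ref{s:herm} contains the Hermitian case. The main point is that $I(gh)\subseteq I(g)+I(h)$ and that $0\in I(g)$ for every commutator $g$, with no error term. The function $\psi$ is a form of the generalized Maslov index \cite{CO,CK}, and the end-points of $I(g)$ take the place of the extreme displacements of a circle homeomorphism in \cite{Wo,EHN}.

In Section \ref{s:width} we pass to arbitrary connected semisimple Lie groups. We show that the commutator width is always attained on the centre, and we compute it (Theorem \ref{width}). For trivial centre the formula gives the value $1$ conjectured in \cite{Dj}.

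Finally, in Section \ref{s:omin} we transfer the formula to o-minimal groups (Theorem \ref{omin}). By an independent argument we also answer \cite[Question 4.9]{B} in the affirmative (Theorem \ref{question}).

\section{Preliminaries}\label{s:prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we denote by $C(x)$ the conjugacy class of $x$. Conjugates and inverses of commutators are commutators, and so are all the elements of $C(x)^{-1}C(x)$.

\begin{fact}\cite{Go}\label{goto} Every element of a compact connected semisimple Lie group is a commutator.
\end{fact}

Until the end of Section \ref{s:herm}, $G$ is a non-compact simply-connected Lie group whose Lie algebra $\g$ is simple over $\R$. Its centre may be infinite. We refer to \cite{He,Kn} for the structure theory. Fix a Cartan involution $\theta$, the decomposition $\g=\fk+\fp$, and a maximal abelian subspace $\fa\subseteq\fp$, of dimension $r$. Let $\Sigma$ be the system of restricted roots and $\Delta$ a basis of it. Let $G=KAN$ be the Iwasawa decomposition, $N^-=\theta(N)$, and let $M$ be the centralizer of $A$ in $K$. Then $Z(G)\subseteq M$. The group $G$ is \emph{Hermitian} if $\fk$ has non-zero centre. Otherwise $K$ is compact and semisimple.

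For a positive root $\beta$, let $\g^\beta$ be the subalgebra generated by the root spaces $\g_{\pm\beta}$, let $G^\beta$ be its analytic subgroup, and put $N_\beta=G^\beta\cap N$ and $N_{-\beta}=G^\beta\cap N^-$. Let $H_\beta\in\fa$ be the coroot, and choose $X_\beta\in\g_\beta$ with $[X_\beta,-\theta X_\beta]=H_\beta$. We put
$$\rho_\beta(x):=\exp x(X_\beta+\theta X_\beta),\qquad \gamma_\beta:=\rho_\beta(\pi).$$
The element $\rho_\beta(\pi/2)$ represents the reflection $s_\beta$. The element $\gamma_\beta$ lies in $M$, and it acts trivially on $\fm+\fa$ and by $(-1)^{\mu(H_\beta)}$ on $\g_\mu$. If $\g^\beta\simeq\fsl(2,\R)$ then $\gamma_\beta$ generates the centre of $G^\beta$.

\begin{fact}\label{structure}
\begin{enumerate}
\item Each $\g^\beta$ is simple of real rank one. The algebra $\fm\cap\g^\beta$ has one-dimensional centre if $\g^\beta$ is $\fsl(2,\C)$ or $\su(m,1)$ with $m\geq2$, and it is semisimple or zero otherwise.
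\item $G$ is Hermitian if and only if $\Sigma$ has type $C_r$ or $BC_r$ and its longest roots have multiplicity one. Here $C_1=A_1$ and $C_2=B_2$.
\item $M$ is generated by $M\oo$ and the $\gamma_\beta$ with $\beta\in\Delta$ and $\g^\beta\simeq\fsl(2,\R)$.
\end{enumerate}
\end{fact}

Items (1) and (2) can be read off the tables of \cite[Ch.\,X]{He}, see also \cite{Mo}. For (3), note that $M/M\oo=\pi_1(G/MAN)$ is generated by the one-dimensional Bruhat cells, which are the circles traced by these $\rho_\beta$, see \cite{Wi}.

We now fix an end node $\alpha\in\Delta$ of the Dynkin diagram. It is the last node in types $B_r$ ($r\geq3$), $C_r$ and $BC_r$, the short end in type $F_4$, and any end otherwise. In particular $\alpha$ is long in type $C_2$. If $r\geq2$, then $\Delta\setminus\{\alpha\}$ spans an irreducible system which is simply laced or of type $B_3$.

Let $H_0\in\fa$ take the value $1$ on $\alpha$ and $0$ on the other simple roots, and put $A_0=\exp\R H_0$. Let $L=ML\oo$ be the centralizer of $H_0$. The sums $\fu$ and $\fu^-$ of the positive and of the negative eigenspaces of $\mathrm{ad}\,H_0$ are dual $L$-modules; let $U$ and $U^-$ be the corresponding groups. We put
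$$Q:=LU,\qquad Q^-:=LU^-,\qquad \Omega:=U^-LU.$$
The product map is a diffeomorphism of $U^-\times L\times U$ onto the dense open set $\Omega$. The complement of $\Omega$ is a finite union of Bruhat cells of codimension at least $\dim N_\alpha$. For any $g\in G$ the set $\Omega g^{-1}$ is open, dense and invariant under $U^-$ on the left, so
\begin{equation}\label{e:dense}
\{q\in Q: g^q\in\Omega\}\ \text{ is dense in } Q.
\end{equation}
Proper closed normal subgroups of $G$ are central. Thus a non-central class is contained neither in $Q$ nor in $Q^-$. We will also use the anti-automorphism $\iota(g):=\theta(g)^{-1}$, which preserves $A$, $L$ and $\Omega$ and exchanges $U$ with $U^-$.

Let $L'$ be the analytic subgroup with Lie algebra $[\fl,\fl]$. It is normal in $L$, and by the next lemma it is the derived subgroup of $L$. As $\fa\cap[\fl,\fl]$ is the orthogonal complement of $H_0$ in $\fa$, the groups $A$ and $A_0$ have the same image $\bar A$ in $L/L'$.

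\begin{lemma}\label{abelian} The group $L/L'$ is abelian. It is generated
\begin{enumerate}
\item by $\bar A$ and $\gamma_\alpha$ if $\g^\alpha\simeq\fsl(2,\R)$;
\item by $\bar A$ and a one-parameter subgroup of $M\cap G^\alpha$ if $\g^\alpha$ is $\fsl(2,\C)$ or $\su(m,1)$ with $m\geq2$;
\item by $\bar A$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $\fm+\fa$ orthogonal to $[\g_\beta,\g_{-\beta}]$ for all $\beta\in\Delta$ centralizes the spaces $\g_{\pm\beta}$. These generate $\g$, so it is zero. Hence $\fm+\fa$ is the sum of its intersections with the $\g^\beta$, $\beta\in\Delta$. For $\beta\neq\alpha$ we have $G^\beta\subseteq L'$. Therefore $\fl$ is the sum of $[\fl,\fl]$, $\R H_0$ and the centre of $\fm\cap\g^\alpha$. Since $L=ML\oo$, Fact \ref{structure} gives the generators. They commute because $A_0$ is central in $L$.
\end{proof}

Define $\phi:\Omega\rightarrow L/L'$ by $\phi(u^-lu):=lL'$. It is trivial on $N$ and $N^-$, and
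\begin{equation}\label{e:equiv}
\phi(q^-xq)=\phi(q^-)\phi(x)\phi(q)\qquad (q^-\in Q^-,\ x\in\Omega,\ q\in Q).
\end{equation}
Any $u\in U$ can be written uniquely as $u_0u_1$, where $u_0\in N_\alpha$ and $u_1$ is in the subgroup of $N$ given by the positive roots other than $\alpha$ and $2\alpha$. That subgroup is normalized by $G^\alpha$. So for $x\in G^\alpha$ we have $ux\in\Omega$ if and only if $u_0x\in\Omega$, and then
\begin{equation}\label{e:rankone}
\phi(ux)=\phi(u_0x).
\end{equation}
For $g\in G$ we put $\Phi(g):=\phi(C(g)\cap\Omega)$. It is non-empty by (\ref{e:dense}).

\begin{lemma}\label{modulus} If $g$ is not central then $\Phi(g)\bar A=\Phi(g)$.
\end{lemma}
\begin{proof}
We may assume that $g=u^-lu\in\Omega$, and we must show that $\phi(g)\bar A\subseteq\Phi(g)$. We first arrange that $u\neq1$. Suppose that $u^-=u=1$. Then $l$ does not centralize $U$, since otherwise it would act trivially on $\fu$ and on its dual $\fu^-$, which generate $\g$. So a conjugate of $l$ has the form $lu$ with $u\neq1$. If instead $u=1\neq u^-$, we replace $g$ by $\iota(g)$.

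Now $u\notin Q^-$. By the Bruhat decomposition $u=q_1wq_2$, where $q_1,q_2\in Q^-$ and $w\in K\setminus L$ normalizes $A$. Given $a\in A$, put $a':=waw^{-1}$ and $v:=q_2^{-1}aq_2a^{-1}\in Q^-$. Then $\phi(v)=1$ and
$$uv=q_1waq_2a^{-1}=(q_1a'q_1^{-1})\,u\,a^{-1}.$$
By (\ref{e:equiv}) we get $g^v\in\Omega$ and $\phi(g^v)=\phi(g)\phi(a'a^{-1})$. If $a=\exp H$, then $\phi(a'a^{-1})$ is the image of $\exp(sH_0)$, where $s=\langle H,w^{-1}H_0-H_0\rangle/\langle H_0,H_0\rangle$. As $w\notin L$, this number takes all real values.
\end{proof}

We call $t\in L$ \emph{regular} if $1$ is not an eigenvalue of $\Ad(t)$ on $\fu$, and hence neither on $\fu^-$. In that case $u\mapsto[t,u]$ maps $U$ onto $U$, as one sees along the lower central series, and likewise for $U^-$. Thus
\begin{equation}\label{e:regular}
tU\cup U^-t\subseteq C(t).
\end{equation}
For any $l\in L$, the element $l\exp(sH_0)$ is regular for all large $s$.

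\begin{proposition}\label{levi} Assume that every element of $L'$ is a commutator of two elements of $L$. If $1\in\Phi(c_1)\cdots\Phi(c_k)$ then $C(c_1)\cdots C(c_k)$ contains a commutator.
\end{proposition}
\begin{proof}
We may assume that $c_j=u_j^-l_ju_j$ and $l_1\cdots l_k=[x,y]$ with $x,y\in L$. For $a\in A_0$ put $t_0:=ax$ and $t_j:=t_{j-1}l_j$, and choose $a$ so that all the $t_j$ are regular. Since $a$ is central in $L$, we have $t_k=t_0^y$. Moreover
$$c_j=(u_j^-t_{j-1}^{-1})(t_ju_j),$$
so $C(t_j)\subseteq C(t_{j-1})C(c_j)$ by (\ref{e:regular}). It follows that
$$C(t_0)=C(t_k)\subseteq C(t_0)\,C(c_1)\cdots C(c_k).$$
Hence $C(c_1)\cdots C(c_k)$ meets $C(t_0)^{-1}C(t_0)$.
\end{proof}

\section{Non-Hermitian groups}\label{s:nonherm}

Proposition \ref{levi} suggests an induction on the rank. The algebra $[\fl,\fl]$ is the direct sum of a compact ideal contained in $\fm$ and an ideal $\mathfrak s$, which is zero if $r=1$ and is otherwise simple with simple restricted roots $\Delta\setminus\{\alpha\}$. We write accordingly $L'=M_1S$. By Fact \ref{structure}(2) and the choice of $\alpha$, the ideal $\mathfrak s$ is Hermitian only if $r=2$ and $\mathfrak s\simeq\fsl(2,\R)$. The next lemma deals with this case.

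\begin{lemma}\label{sl2} Suppose that $\mathfrak s\simeq\fsl(2,\R)$. Then there is $\sigma\in M$ which centralizes $M_1$ and inverts $K\cap S$. Every element of $S$ is a commutator of two elements of $\langle\sigma\rangle S$.
\end{lemma}
\begin{proof}
Let $\Delta=\{\alpha,\beta\}$, so that $S=G^\beta$. By the choice of $\alpha$ there is a root $\delta\in\{\alpha,2\alpha\}$ with $\beta(H_\delta)$ odd. Then $\sigma:=\gamma_\delta$ centralizes $M_1$ and acts by $-1$ on $\g_{\pm\beta}$. So it inverts the groups $N_\beta$, $N_{-\beta}$ and $K\cap S=\rho_\beta(\R)$.

A central element of $S$ has the form $\rho_\beta(2x)=[\sigma,\rho_\beta(x)]$. On the other hand, a non-scalar matrix of $\SL(2,\R)$ is conjugate to one with upper left entry $1$. Hence a non-central element of $S$ is conjugate in $S$ to
$$v\gamma_\beta^{2m}u=(v\sigma^{-1})(\sigma\gamma_\beta^{2m}u)$$
for some $v\in N_{-\beta}$, $u\in N_\beta$ and $m\in\Z$. The first factor is conjugate to $\sigma^{-1}$ under $N_{-\beta}$. The second one is conjugate under $N_\beta$ to $\sigma\gamma_\beta^{2m}=\gamma_\beta^{-m}\sigma\gamma_\beta^m$. Their product is therefore a commutator in $\langle\sigma\rangle S$.
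\end{proof}

\begin{proposition}\label{allvalues} If $G$ is not Hermitian and $g\in G$ is not central, then $\Phi(g)=L/L'$.
\end{proposition}
\begin{proof}
The algebra $\g^\alpha$ is not $\su(m,1)$ with $m\geq2$, for then $2\alpha$ would be a root of multiplicity one and $G$ would be Hermitian. By Lemmas \ref{abelian} and \ref{modulus} we may thus assume that $\g^\alpha\simeq\fsl(2,F)$, where $F$ is $\R$ or $\C$.

\begin{claim} Some conjugate of $g$ has the form $u^-lu$ with $u_0\neq1$.
\end{claim}
\begin{proof}
Let $P^-=MAN^-$. The set $Q^-C(g)=Q^-C(g)Q^-$ is not contained in $Q^-$. So it contains a double coset $P^-wP^-$ such that $s_\alpha$ occurs in a reduced expression of $w$. This double coset is the product of the $P^-s_\beta P^-$ along that expression. Each factor contains $N_\beta\setminus\{1\}$, and so has $1$ in its closure. Therefore the closure of $Q^-C(g)$ contains $N_\alpha$. As $\Omega$ is open, $Q^-C(g)$ contains an element $u^-lu$ with $u_0\neq1$. Left multiplication by $Q^-$ does not change $u$, so $C(g)$ contains one too.
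\end{proof}

Assume that $g$ has this form. If $v\in N_{-\alpha}$ and $u_0v\in\Omega$, then $\phi(g^v)=\phi(l)\phi(u_0v)$ by (\ref{e:equiv}) and (\ref{e:rankone}). In $\SL(2,F)$, the product
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}$$
has upper left entry $1+xy$. So for fixed $x\neq0$, the diagonal factor of its Gauss decomposition runs over all the diagonal matrices of $\SL(2,F)$. If $F=\C$ then $G^\alpha$ is a quotient of $\SL(2,\C)$, and we conclude by Lemmas \ref{abelian} and \ref{modulus}.

If $F=\R$, the matrix determines the diagonal factor in $G^\alpha$ only up to a power of $\gamma_\alpha^2$. It is then enough to see that $\gamma_\alpha^2\in L'$. The system $\Sigma$ is not of type $BC_r$, since $2\alpha$ is not a root, nor of type $C_r$, since $G$ is not Hermitian. Hence $\alpha$ has a neighbour $\delta\in\Delta$, and $\alpha(H_\delta)$ is odd. The element $\gamma_\delta\in L'$ inverts $\gamma_\alpha$, and so $\gamma_\alpha^2=[\gamma_\delta,\gamma_\alpha]\in L'$, as required.
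\end{proof}

\begin{theorem}\label{nonherm} Let $G$ be a non-compact simply-connected simple Lie group.
\begin{enumerate}
\item Every element of $L'$ is a commutator of two elements of $L$.
\item If $G$ is not Hermitian then $G=[G,G]_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We argue by induction on $r$. Every element of $M_1$ is a commutator in $M_1$ by Fact \ref{goto}. Every element of $S$ is a commutator of two elements of $L$ which centralize $M_1$. Indeed, either $S$ is trivial, or Lemma \ref{sl2} applies, or (2) applies to the universal cover of $S$. Multiplying the two commutators we get (1).

Suppose that $G$ is not Hermitian. A central element lies in $K$, so it is a commutator by Fact \ref{goto}. A non-central one is a commutator by (1) and Propositions \ref{allvalues} and \ref{levi}.
\end{proof}

\section{Hermitian groups}\label{s:herm}

In this section $G$ is Hermitian. Let $2e_1,\ldots,2e_r$ be the positive longest roots. If $\Sigma$ has type $C_r$ then $G$ is of \emph{tube type}, $\alpha=2e_r$ and $\g^\alpha\simeq\fsl(2,\R)$; in this case we put $\Lambda:=\Z$. If $\Sigma$ has type $BC_r$ then $\alpha=e_r$ and $\g^\alpha\simeq\su(m,1)$ with $m\geq2$; in this case we put $\Lambda:=\R$. The Weyl group consists of the signed permutations of the $e_i$, and that of $L$ consists of the permutations. We abbreviate $\rho_i:=\rho_{2e_i}$, $\gamma_i:=\rho_i(\pi)$ and $w_i:=\rho_i(\pi/2)$. By the Bruhat decomposition,
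\begin{equation}\label{e:bruhat}
G=\bigcup_{j=0}^r Q\,w_1\cdots w_j\,Q.
\end{equation}

We recall the construction of $\fa$ from strongly orthogonal roots.

\begin{fact}\cite[\S VII.9]{Kn}, \cite{Mo}\label{HC} The algebras $\g^{2e_i}\simeq\fsl(2,\R)$ commute with each other. There are a Cartan subalgebra $\mathfrak t\subseteq\fk$ of $\g$ and a positive system with just one non-compact simple root, which is long, such that each $\fk\cap\g^{2e_i}$ is spanned by $\ii$ times the coroot of a long positive non-compact root. The fundamental weight $\omega$ of the non-compact simple root takes the value $1$ on these coroots.
\end{fact}

We have $K\simeq\R\times K'$, where $K'$ is compact, connected and semisimple or trivial. Since $\omega$ vanishes on the compact coroots, there is a continuous homomorphism $\kappa:K\rightarrow\R$ with kernel $K'$ such that $\kappa(\exp X)=\omega(X)/\pi\ii$ for $X\in\mathfrak t$. Changing the sign of $X_{2e_i}$ if necessary, we get $\kappa(\rho_i(x))=x/\pi$.

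\begin{lemma}\label{psi} For $x\in K\cap L$ and $Y\in\fp\cap\fl$ put $\psi(x\exp Y):=\kappa(x)$. Then $\psi:L\rightarrow\R$ is a continuous homomorphism with kernel $L'A_0$ and image $\Lambda$.
\end{lemma}
\begin{proof}
The normal subgroup $L'A_0$ contains $\exp(\fp\cap\fl)$ and meets $K$ in the connected group $K\cap L'=M_1(K\cap S)$. The factor $M_1$ is semisimple, and $K\cap S$ is either semisimple or inverted by an element of $K$ (Lemma \ref{sl2}). So $\kappa$ vanishes on $K\cap L'$, and $\psi$ is the homomorphism which it induces on $L/L'A_0\simeq(K\cap L)/(K\cap L')$. By Lemma \ref{abelian} this quotient is generated by $\gamma_r$ in the tube case, and by a one-parameter subgroup otherwise. As $\psi(\gamma_r)=1$, in both cases $\psi$ maps it isomorphically onto $\Lambda$.
\end{proof}

We extend $\psi$ to a continuous function on $\Omega$ by $\psi(u^-lu):=\psi(l)$. It factors through $\phi$, so it satisfies the additive forms of (\ref{e:equiv}) and (\ref{e:rankone}). Also $\psi\circ\iota=-\psi$. The set defined in the introduction is
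$$I(g)=\psi(C(g)\cap\Omega).$$

Two computations will be used repeatedly. The rotation of angle $x$ has upper left entry $\cos x$, and $\rho_i(m\pi)=\gamma_i^m$. So by continuity
\begin{equation}\label{e:rotation}
\psi(\rho_i(x))=m\qquad\text{if } m\in\Z \text{ and } |x-m\pi|<\pi/2.
\end{equation}
Moreover, since the groups $G^{2e_i}$ commute, for $g_i$ in the big Bruhat cell of $G^{2e_i}$ we have
\begin{equation}\label{e:sum}
\psi(g_1\cdots g_r)=\psi(g_1)+\cdots+\psi(g_r).
\end{equation}

It is easier to begin with conjugation by $Q$ alone. We put
$$T(g):=\{\psi(vg)-\psi(v): v\in\Omega\cap\Omega g^{-1}\}.$$
If $v=u^-q$ with $q\in Q$, then $\psi(vg)-\psi(v)=\psi(qgq^{-1})$. Thus $T(g)$ is the set of values of $\psi$ on the $Q$-conjugates of $g$, and $I(g)=\bigcup_{f\in G}T(g^f)$.

\begin{lemma}\label{T} If $g\in Qw_1\cdots w_jQ$, then $T(g)=[s,s+j]\cap\Lambda$ for some $s\in\Lambda$. Moreover, $T(gh)\subseteq T(g)+T(h)$ for all $g,h\in G$.
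\end{lemma}
\begin{proof}
From the definition, $T(qgq')=\psi(q)+T(g)+\psi(q')$ for $q,q'\in Q$. The identity
$$\psi(vgh)-\psi(v)=\big(\psi(vg)-\psi(v)\big)+\big(\psi(vgh)-\psi(vg)\big)$$
makes sense for a dense set of $v$. By continuity,
\begin{equation}\label{e:closure}
T(gh)\subseteq\overline{T(g)+T(h)}.
\end{equation}

\begin{claim} $T(w_i)\subseteq[0,1]$ for each $i$.
\end{claim}
\begin{proof}
Some element of $K\cap L$ conjugates $G^{2e_i}$ to $G^{2e_r}$. It sends $w_i$ to $w_r^{\pm1}$, and in fact to $w_r$ because it preserves $\kappa$. So we may take $i=r$. In the definition of $T(w_r)$ we can restrict to $v\in U$, and by (\ref{e:rankone}) to $v\in N_\alpha$. As $w_r\notin\Omega$, we must show that $0\leq\psi(uw_r)\leq1$ for $u\in N_\alpha\setminus\{1\}$.

Suppose first that $u\in N_{2e_r}$. By the Iwasawa decomposition of $G^{2e_r}$ we have $u\in N^-A\,\rho_r(x)$ for some $x$. Then
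$$\psi(uw_r)=\psi(uw_r)-\psi(u)=\psi(\rho_r(x+\pi/2))-\psi(\rho_r(x)),$$
which is $0$ or $1$ by (\ref{e:rotation}). This settles the tube case.

Otherwise we compute in the universal cover of $\SU(m,1)$, which maps onto $G^\alpha$. Use the form $2\,\mathrm{Re}(x_0\bar x_m)+\sum_{0<i<m}|x_i|^2$. Then $N_\alpha$ consists of upper triangular matrices $u(z,y)$, with $(z,y)\in\C^{m-1}\times\R$, whose upper right entry is $-\frac12|z|^2+\ii y$. The subgroup $N_{2e_r}$ is given by $z=0$. Let $\chi$ denote the upper left entry. The group $MA$ of this cover is connected, and $\fm\cap\g^\alpha$ has one-dimensional centre. So on that group $\psi$ is a constant multiple of the continuous argument of $\chi$. Now $\chi(u(z,y)w_r)$ is a fixed non-zero multiple of $\frac12|z|^2-\ii y$, and $N_\alpha\setminus\{1\}$ is connected. Hence there are constants $c,c'$ with
$$\psi(u(z,y)w_r)=c\arg\big(\tfrac12|z|^2-\ii y\big)+c',$$
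where the argument is taken in $[-\pi/2,\pi/2]$. The extreme values occur for $z=0$, and that case has been treated.
\end{proof}

By the Claim and (\ref{e:closure}), $T(w_1\cdots w_j)\subseteq[0,j]\cap\Lambda$. Taking $v=\rho_1(x_1)\cdots\rho_j(x_j)$ and using (\ref{e:rotation}) and (\ref{e:sum}), we see that this set contains $0,1,\ldots,j$. If $G$ is not of tube type then $\dim N_\alpha\geq3$, so every $\Omega\cap\Omega g^{-1}$ is connected and hence so is $T(g)$. In both cases $T(w_1\cdots w_j)=[0,j]\cap\Lambda$, and the first assertion follows. In particular all the sets $T(g)$ are compact by (\ref{e:bruhat}), so the closure in (\ref{e:closure}) can be dropped.
\end{proof}

\begin{proposition}\label{I}
\begin{enumerate}
\item $I(g)$ is a non-empty convex subset of the ordered set $\Lambda$, of diameter at most $2r$.
\item $I(gh)\subseteq I(g)+I(h)$.
\item If $g$ is a commutator then $0\in I(g)$.
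\item If $z\in Z(G)$ then $I(z)=\{\psi(z)\}$ and $I(zg)=\psi(z)+I(g)$.
\item If $t\in L$ is regular then $I(t)=[\psi(t)-r,\psi(t)+r]\cap\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (4) is clear, and (2) follows by applying Lemma \ref{T} to $g^fh^f$.

(1) Let $s\in\Lambda\setminus I(g)$. Consider the set of $f\in G$ such that $T(g^f)$ has an element smaller than $s$, and the set of those such that it has an element larger than $s$. Both are open by the continuity of $\psi$. They cover $G$, and they are disjoint by Lemma \ref{T}. So one of them is empty, which proves convexity.

Now suppose that $g,g^f\in\Omega$; we must show that $|\psi(g)-\psi(g^f)|\leq2r$. By continuity and (\ref{e:dense}) we may assume that $f=qv$, where $q\in Q$, $v\in U^-$ and $x:=g^q\in\Omega$. The numbers $\psi(g)$ and $\psi(x)$ lie in $T(g)$. The element $\iota(x^v)$ is a $U$-conjugate of $\iota(x)$, so $-\psi(x)$ and $-\psi(x^v)$ lie in $T(\iota(x))$. Both sets have diameter at most $r$, and $x^v=g^f$.

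(3) Let $g=[a,b]$. The function
$$F:G/Q\rightarrow\R,\qquad F(fQ):=\max T(a^f),$$
is well defined by Lemma \ref{T}. It is lower semicontinuous, and it is bounded by (1). From $a^{bf}=a^fg^f$ and Lemma \ref{T} we get
$$F(bfQ)\leq F(fQ)+\max T(g^f).$$
If all the elements of $I(g)$ were negative, we would have $F(b\xi)<F(\xi)$ for every $\xi\in G/Q$. But $G/Q$ is compact, so it carries a $b$-invariant Borel probability measure, and integration gives a contradiction. Thus $I(g)$ has an element $\geq0$. The same argument with $\min T(a^f)$ gives an element $\leq0$. By (1) we get $0\in I(g)$.

(5) In $G^{2e_i}$ choose $u_i\in N_{2e_i}$ and $v_i\in N_{-2e_i}$ such that the matrix of $u_iv_i$ has negative upper left entry. Then $\psi(u_iv_i)$ is an odd integer. Since $\iota$ preserves $N_{2e_i}N_{-2e_i}$ and changes the sign of $\psi$, we can give it either sign. By (\ref{e:sum}) there are $u\in U$ and $v\in U^-$ with $\psi(uv)\geq r$, and others with $\psi(uv)\leq-r$. By (\ref{e:regular}) the element $v^{-1}tuv$ is conjugate to $t$, and $\psi$ takes on it the value $\psi(t)+\psi(uv)$. Now apply (1).
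\end{proof}

We can now prove the main result.

\begin{theorem}\label{main} Let $G$ be a simply-connected simple Hermitian Lie group of real rank $r$, let $c_1,\ldots,c_k\in G$ and let $n\geq1$. Then $C(c_1)\cdots C(c_k)$ meets $[G,G]_n$ if and only if
$$\big(I(c_1)+\cdots+I(c_k)\big)\cap[-2r(n-1),\,2r(n-1)]\neq\emptyset.$$
\end{theorem}
\begin{proof}
We use Proposition \ref{I} throughout. Suppose that, after replacing the $c_j$ by conjugates, $c_1\cdots c_k=g_1\cdots g_n$ with each $g_i$ a commutator. Then
$$0\in I(g_1)\subseteq I(c_1)+\cdots+I(c_k)+I(g_n^{-1})+\cdots+I(g_2^{-1}).$$
Each $I(g_i^{-1})$ contains $0$ and so lies in $[-2r,2r]$. Thus the condition is necessary.

For the converse, suppose first that $n=1$, so that $0\in I(c_1)+\cdots+I(c_k)$. If all the $c_j$ are central then their product lies in $\ker\kappa=K'$, and Fact \ref{goto} applies. Assume that some $c_j$ is not central. By Lemma \ref{psi} the set $\Phi(c_1)\cdots\Phi(c_k)$ meets $\bar A$, and by Lemma \ref{modulus} it then contains $1$. We conclude by Theorem \ref{nonherm}(1) and Proposition \ref{levi}.

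In general, take $s\in I(c_1)+\cdots+I(c_k)$ with $|s|\leq2r(n-1)$. The elements $t_\pm:=\gamma_r^{\pm r}\exp H_0$ are regular, so
$$I(t_+)=[0,2r]\cap\Lambda,\qquad I(t_-)=[-2r,0]\cap\Lambda.$$
By the case $n=1$ both are commutators. For one of them, say $t$, the number $-s$ is a sum of $n-1$ elements of $I(t)$. By the case $n=1$ again, $C(c_1)\cdots C(c_k)\,C(t)^{n-1}$ contains a commutator. Hence $C(c_1)\cdots C(c_k)$ meets $[G,G]_n$.
\end{proof}

For $k=1$ the theorem gives the commutator length of every element of $G$. In the two cases below it shows that the Milnor--Wood inequality is sufficient as well as necessary.

\begin{corollary}\label{MW} Let $n\geq1$.
\begin{enumerate}
\item A central element $z$ lies in $[G,G]_n$ if and only if $|\psi(z)|\leq r(2n-2)$.
\item If $t_1,\ldots,t_k\in L$ are regular, then $C(t_1)\cdots C(t_k)$ meets $[G,G]_n$ if and only if $|\psi(t_1)+\cdots+\psi(t_k)|\leq r(2n-2+k)$.
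\end{enumerate}
\end{corollary}
\begin{proof} Use items (4) and (5) of Proposition \ref{I}.
\end{proof}

\begin{remark} Let $G$ be the universal cover of $\PSL(2,\R)$, acting on the universal cover $\R$ of the projective line so that $\gamma_1$ is the translation by $1$. The values of $\psi$ on $C(g)$ are the integers $\lfloor gx-y\rfloor$ with $y<x<y+1$ and $gx-y\notin\Z$. So if $\underline m$ and $\overline m$ are the extreme values of $gx-x$, then $I(g)=(\underline m-1,\overline m+1)\cap\Z$. Theorem \ref{main} says that $g\in[G,G]_n$ if and only if $\underline m<2n-1$ and $\overline m>1-2n$, which is the criterion of \cite{EHN}.
\end{remark}

\section{The commutator width}\label{s:width}

Let $H$ be a non-trivial connected semisimple Lie group. Write $H=G/\Gamma$, where $G=G_1\times\cdots\times G_m$ is a product of simply-connected simple groups and $\Gamma\leq Z(G)$. For a Hermitian factor $G_i$, let $r_i$ be its real rank. We regard its $\psi_i$ and $I_i$ as functions of the $i$-th coordinate.

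\begin{theorem}\label{general} Let $k,n\geq1$ and $h_1,\ldots,h_k\in H$. Then $C(h_1)\cdots C(h_k)$ meets $[H,H]_n$ if and only if the $h_j$ have lifts $c_j\in G$ such that, for every Hermitian factor $G_i$, the set $I_i(c_1)+\cdots+I_i(c_k)$ meets $[-2r_i(n-1),2r_i(n-1)]$.
\end{theorem}
\begin{proof}
An equality in $H$ lifts to an equality in $G$ up to an element of $\Gamma$, which can be absorbed in $c_1$. In $G$ we apply Fact \ref{goto}, Theorem \ref{nonherm} or Theorem \ref{main} to each factor.
\end{proof}

For a simple Hermitian group, let $d$ be the order of the weight $\omega$ of Fact \ref{HC} modulo the root lattice. Its values are the following.
$$\begin{array}{l|c|l}
\g & r & d\\ \hline
\su(p,q) & \min(p,q) & (p+q)/\gcd(p,q)\\
\mathfrak{sp}(2m,\R) & m & 1 \text{ for $m$ even},\ 2 \text{ for $m$ odd}\\
\so(m,2),\ m\geq3 & 2 & 2 \text{ for $m$ even},\ 1 \text{ for $m$ odd}\\
\so^*(2m),\ m\geq3 & \lfloor m/2\rfloor & 2 \text{ for $m$ even},\ 4 \text{ for $m$ odd}\\
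\mathfrak e_{6(-14)} & 2 & 3\\
\mathfrak e_{7(-25)} & 3 & 2
\end{array}$$
The algebras which are not of tube type are $\su(p,q)$ with $p\neq q$, $\so^*(2m)$ with $m$ odd, and $\mathfrak e_{6(-14)}$. For all of them $d\geq3$.

\begin{lemma}\label{centre} If $G_i$ is Hermitian then $\psi_i(Z(G_i))=\frac2d\Z$, and this group meets $I_i(g)$ for every $g$.
\end{lemma}
\begin{proof}
The centre consists of the elements $\exp(2\pi\ii\lambda)$ with $\lambda$ in the coweight lattice, and $\psi_i$ takes on them the values $2\omega(\lambda)$. The coweight lattice is dual to the root lattice and contains a coroot on which $\omega$ is $1$. So $\omega$ maps it onto $\frac1d\Z$.

The second assertion is clear for central $g$. Otherwise a conjugate of $g$ lies outside $Q$, so $I_i(g)\supseteq[s,s+1]\cap\Lambda$ for some $s\in\Lambda$ by Lemma \ref{T}. In the tube case this set contains an even integer. In the other case it meets $\frac2d\Z$ because $d\geq3$.
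\end{proof}

For $z\in Z(G)$ we put
$$\|z\|:=\max_i\frac{|\psi_i(z)|}{2r_i},$$
the maximum being over the Hermitian factors, and $\|z\|:=0$ if there are none. Only finitely many $z$ have $\|z\|$ below a given bound, since they lie in a compact subset of $G$.

\begin{theorem}\label{width} The commutator width of $H=G/\Gamma$ is the least $n\geq1$ with $Z(H)\subseteq[H,H]_n$. It equals
\begin{equation}\label{e:width}
1+\sup_{z\in Z(G)}\ \min_{y\in\Gamma}\ \big\lceil\,\|zy\|\,\big\rceil .
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{general}, the image of $z\in Z(G)$ lies in $[H,H]_n$ if and only if $\|zy\|\leq n-1$ for some $y\in\Gamma$. As $Z(H)=Z(G)/\Gamma$, the two numbers in the statement agree, and they are at most the width.

Suppose that $Z(H)\subseteq[H,H]_n$ and let $g\in G$. By Lemma \ref{centre} there is $z\in Z(G)$ with $\psi_i(z)\in I_i(g)$ for every Hermitian factor. Choose $y\in\Gamma$ with $\|zy\|\leq n-1$. Then $\psi_i(zy)\in I_i(gy)$ for each $i$, so the image of $g$ lies in $[H,H]_n$ by Theorem \ref{general}.
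\end{proof}

\begin{corollary}\label{simple} Suppose that $H$ is simple and Hermitian with finite centre, and let $e$ be the index of $\psi(\Gamma)$ in $\psi(Z(G))$. Then the commutator width of $H$ is
$$1+\left\lceil\frac{\lfloor e/2\rfloor}{rd}\right\rceil .$$
\end{corollary}
\begin{proof}
The largest distance from a point of $\frac2d\Z$ to $\frac{2e}d\Z$ is $\frac2d\lfloor e/2\rfloor$.
\end{proof}

For example, the connected $e$-fold cover of $\mathrm{PU}(m,1)$ has commutator width $1+\lceil\lfloor e/2\rfloor/(m+1)\rceil$. If $H$ is any linear semisimple group then $\Gamma$ contains the element $\gamma_1^2$ of each Hermitian factor, on which $\psi$ is $2$. So its width is $1$ or $2$, and (\ref{e:width}) says which.

\section{O-minimal groups}\label{s:omin}

We now work in an $\aleph_1$-saturated o-minimal expansion of a real closed field; the commutator width of a definable group does not change under elementary extensions. We use the terminology of \cite[\S2]{B}, and $R(G)$ is the solvable radical. Two properties of locally definable groups will be used without mention. A connected one has no proper locally definable subgroup of countable index, see \cite[Fact 2.3]{EP}. A surjective locally definable homomorphism of connected groups with zero-dimensional kernel is a covering, and it is an isomorphism if the target is simply-connected, see \cite{E,EE} and \cite[Fact 2.8]{B}.

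\begin{fact}\cite[Claim 3.1, Thms.\,4.4 and 8.5]{HPP}, \cite[\S2]{CP}\label{transfer} A connected semisimple definable group $S$ is perfect, and it is definably isomorphic to a semialgebraic group defined over the real algebraic numbers. Its o-minimal universal cover $\wt S$ is then locally semialgebraic over the same field, and $\wt S(\R)$ is the universal cover of the semisimple Lie group $S(\R)$.
\end{fact}

The centre of $\wt S$ is the preimage of the finite group $Z(S)$. So it coincides with the centre of $\wt S(\R)$, and $\|z\|$ is defined for $z\in Z(\wt S)$.

Let $G$ be a connected definable group whose radical is central, and put $S:=G/R(G)$. As in the proof of \cite[Prop.\,4.6]{B}, the group $G'$ is connected and locally definable, and it maps onto $S$ with zero-dimensional kernel by \cite[Cor.\,5.3]{HPP}. Hence
$$G'\simeq\wt S/\Gamma\qquad\text{for some }\Gamma\leq\pi_1(S)\leq Z(\wt S).$$

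\begin{theorem}\label{omin} Let $G$ be a connected non-solvable definable group whose radical is central, and let $\wt S$ and $\Gamma$ be as above.
\begin{enumerate}
\item For $n\geq1$, the set $Z(G)\cap[G,G]_n$ is the image of $\{z\in Z(\wt S):\|z\|\leq n-1\}$.
\item The commutator width of $G$ is $1+\sup_{z\in Z(\wt S)}\min_{y\in\Gamma}\lceil\|zy\|\rceil$.
\end{enumerate}
In particular, $G'$ is definable if and only if $\Gamma$ has finite index in $\pi_1(S)$.
\end{theorem}
\begin{proof}
Since $G=R(G)G'$, the set $[G,G]_n$ is the image of $[\wt S,\wt S]_n$, and the preimage of $Z(G)$ in $\wt S$ is $Z(\wt S)$. Take a subset $Y\subseteq\wt S$, semialgebraic over the real algebraic numbers, which maps onto $S$. Every commutator of $\wt S$ is a commutator of two elements of $Y$. So for $z\in Z(\wt S)$, the assertion $z\in[\wt S,\wt S]_n$ is a sentence about the ordered field of real algebraic numbers. By Theorem \ref{general} it holds over $\R$ if and only if $\|z\|\leq n-1$. This proves (1).

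If $\Gamma$ has finite index then $\wt S/\Gamma$ is semialgebraic over the real algebraic numbers. Its commutator width is therefore that of $\wt S(\R)/\Gamma$, which is finite and given by Theorem \ref{width}. If the index is infinite, then $Z(G)\cap G'$ is infinite while the sets in (1) are finite, so both sides of (2) are infinite. By saturation, $G'$ is definable exactly when the width is finite.
\end{proof}

Now let $G$ be any connected definable group, and put $B:=R(G)$ and $N:=[G,B]$. The group $B'$ is definable and connected by \cite{BJO}. Applying \cite[Fact 4.7]{B} to $G/B'$ and its abelian normal subgroup $B/B'$, we see that $N$ is definable and connected. The radical of $G/N$ is central, and $G'$ is definable if and only if $(G/N)'$ is. So Theorem \ref{omin} decides the definability of $G'$ in every non-solvable case. The obstruction disappears in the universal cover, which answers \cite[Question 4.9]{B}.

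\begin{theorem}\label{question} Let $p:\wt G\rightarrow G$ be the universal cover of a connected definable group with Lie algebra $\g$. Then $\wt G'$ is a simply-connected compatible subgroup of $\wt G$, and its Lie algebra is $[\g,\g]$.
\end{theorem}
\begin{proof}
Put $S:=G/B$ and $Z:=B/N$, with universal covers $\wt S$ and $\wt Z$. Let $\wt N$ and $\wt B$ be the connected components of $p^{-1}(N)$ and $p^{-1}(B)$. The group $[\wt G,\wt B]$ is connected and locally definable, and it maps onto $N$. So it has countable index in $\wt N$, and hence equals $\wt N$. In the same way $\wt S$ is perfect.

The covering $\wt S\rightarrow(G/N)'$ gives a surjective homomorphism $\wt S\times\wt Z\rightarrow G/N$ with zero-dimensional kernel, which is therefore the universal cover. Lift $G\rightarrow G/N$ to $f:\wt G\rightarrow\wt S\times\wt Z$. Its image has countable index, so $f$ is onto. Its kernel lies between $\wt N$ and $p^{-1}(N)$, so it induces an isomorphism $\wt G/\wt N\simeq\wt S\times\wt Z$. As $\wt N\subseteq\wt G'$, we get $\wt G'=f^{-1}(\wt S)$. This is the kernel of a locally definable homomorphism onto $\wt Z$, and so it is compatible.

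The map $\pi_1(N)\rightarrow\pi_1(G)$ is injective by the proof of \cite[Prop.\,4.3]{B}. Thus $\wt N$ is simply-connected. Let $E\rightarrow\wt G'$ be the universal cover, and let $N_1$ be the connected component of the preimage of $\wt N$. The coverings $N_1\rightarrow\wt N$ and $E/N_1\rightarrow\wt S$ are isomorphisms, and hence so is $E\rightarrow\wt G'$.

Finally, the Lie algebra of $\wt G'$ is that of $G'$, which contains $[\g,\g]$ by \cite[Fact 2.2]{B}. The adjoint action of the connected group $G$ on $\g/[\g,\g]$ has zero differential, so it is trivial. Consider the map $G^{2n}\rightarrow G$ given by the product of $n$ commutators. Each variable has exponent sum zero, so the differential at any point, translated to the identity, takes values in $[\g,\g]$. Hence $\dim[G,G]_n\leq\dim[\g,\g]$ for every $n$, and the two Lie algebras are equal.
\end{proof}

\end{document}
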